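\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\YY}{\mathcal Y}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\widehat C}

\begin{document}

\title[The Yoneda Algebra of a Left Regular Band]
{The Yoneda Algebra of the Semigroup Algebra of a Left Regular Band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ext-spaces between the simple modules of a left regular band algebra are known to be cohomology groups of posets. This paper determines their multiplicative structure, at the level of cochains, for every left regular band. This gives a necessary and sufficient condition for the algebra to be Koszul, and a presentation of its Koszul dual. We then determine what can occur. In characteristic zero, the derived endomorphism algebras of sets of simple modules are, up to shifts, exactly the finite dimensional directed differential graded algebras defined over $\QQ$. The semigroup algebras themselves are far more constrained: the ideals of relations that can hold in them are exactly the vanishing ideals of sets of points.
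\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A semigroup $S$ is a \emph{left regular band} if it satisfies the identities $s^2=s$ and $sts=st$. The faces of a hyperplane arrangement are the basic example, and Brown's work on random walks \cite{Brown} drew attention to the semigroup algebra $kS$. Saliola \cite{Saliola} computed its quiver and Cartan invariants. He asked for its quiver relations, for the left regular bands whose algebras are Koszul, and for their Koszul duals.

Margolis, Saliola and Steinberg \cite{MSS1,MSS2} later identified each Ext-space between simple modules with a cohomology group of a poset. For the class of CW left regular bands they proved that $kS$ is Koszul and that its Yoneda algebra is an incidence algebra. Steinberg \cite{Steinberg} showed that the relations can always be defined over the integers. To our knowledge, the Yoneda product has not been determined for a general left regular band, and it was not known which Yoneda algebras or which relations can occur. We prove three results.

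\begin{enumerate}
\item The differential graded Yoneda algebra of $kS$ is an explicit algebra $\EE(S)$ of poset cochains, multiplied by means of joins (Theorem \ref{thm:model}). Consequently, $kS$ is Koszul iff $\EE(S)$ is formal, and the Koszul dual has an explicit presentation (Theorem \ref{thm:koszul}).
\item In characteristic zero these Yoneda algebras are universal. Every finite dimensional directed differential graded algebra over $\QQ$ is the derived endomorphism algebra of shifted simple modules of a free partially commutative left regular band (Theorem \ref{thm:universal}). In particular, the derived category of any bound quiver algebra over $\QQ$ with an acyclic quiver is generated by simple modules of a left regular band.
\item The algebras $kS$ are not universal. A linear combination of parallel paths is a relation iff it vanishes, as a polynomial in commuting variables, at ${}^\#S$ explicit points. Conversely, every vanishing ideal is the ideal of relations among suitable elements of some $kS$ (Theorem \ref{thm:relations}).
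\end{enumerate}

The criterion in (1) is a condition on cochains, not a list of semigroups. Section \ref{sec:CM} shows that any answer must depend on the field and must contain the classification of Cohen--Macaulay complexes.

Several ingredients come from elsewhere. The resolutions in Section \ref{sec:yoneda} are those of \cite{MSS2}; the multiplicative structure on them is new. The link between Koszulity and formality is a known general principle \cite{Keller2}. For free partially commutative left regular bands our product becomes Baskakov's product for moment-angle complexes \cite{Baskakov,BP,Franz}. The closest predecessors of (2) are the constructions of nontrivial Massey products in those spaces; see \cite{DS,GL}. The multiplication formula behind (3) extends the substitution product of Aguiar and Mahajan \cite{AM} for hyperplane arrangements.

Sections \ref{sec:LRB} and \ref{sec:dg} fix notation. Sections \ref{sec:yoneda} and \ref{sec:koszul} prove (1), and Sections \ref{sec:CM} and \ref{sec:graph} treat two families of examples. Section \ref{sec:universal} states (2), whose proof is completed in the appendix. Section \ref{sec:relations} proves (3), and Section \ref{sec:future} lists some problems.

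\section{Left Regular Bands}
\label{sec:LRB}

Throughout, $S$ is a finite left regular band with identity, $k$ is a field and $A=kS$. We use the conventions of \cite{Saliola}.

Write $s\le t$ if $st=t$. This partial order is preserved by left multiplication. There is a finite lattice $L$ and a surjection $\supp:S\to L$ such that
\[
\supp(st)=\supp(s)\vee\supp(t),\qquad st=s \text{ iff } \supp(t)\le\supp(s).
\]
Let $S_X$ be the set of elements of support $X$, and $S_{\le X}$ the set of elements of support at most $X$. Fix one element of each support. The letters $x,y,z$ denote the fixed elements of supports $X,Y,Z$. If $w\in S_Y$, then left multiplication by $y$ is a support-preserving poset isomorphism $wS\to yS$, whose inverse is left multiplication by $w$.

We need the following facts from \cite[\S\S3--5, 10, 11]{Saliola}.
\begin{enumerate}
\item The simple modules $M_X$, for $X\in L$, are one-dimensional. An element $s$ acts on $M_X$ by $1$ if $\supp(s)\le X$, and by $0$ otherwise.
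\item There is a complete system of primitive orthogonal idempotents $e_X$ with $xe_X=e_X$. The space $A_{YX}=e_YAe_X$ is zero unless $Y\le X$, and $A_{XX}=ke_X$.
\item Let $s$ act on $kS_X$ by left multiplication if $\supp(s)\le X$, and by $0$ otherwise. Then $w\mapsto we_X$ is an isomorphism $kS_X\to Ae_X$, and this module is the projective cover of $M_X$.
\item Sending the elements outside $S_{\le X}$ to $0$ is an algebra surjection $A\to kS_{\le X}$. It makes $kS_{\le X}$ a projective left $A$-module.
\end{enumerate}

\section{Directed Differential Graded Algebras}
\label{sec:dg}

Differentials have degree $+1$, chain complexes are regraded by negating degrees, and the Koszul sign rule is in force. A \emph{directed dg algebra} on a finite poset is a family of complexes $D_{YX}$, for $Y\le X$, with $D_{XX}=k$ and with associative unital products
\[
D_{ZY}\otimes D_{YX}\longrightarrow D_{ZX}
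\]
that are chain maps. For example, $A$ is a directed dg algebra on $L$ concentrated in degree $0$. Two directed dg algebras are \emph{equivalent}, written $\simeq$, if they are joined by a zigzag of morphisms that are quasi-isomorphisms on each component. We call $D$ \emph{formal} if $D\simeq H^*(D)$.

Let $D^\#$ be the dual of the reduced bar construction of $D$. Thus $D^\#_{YX}$ is dual to the sum of the spaces $D_{Y_0Y_1}[1]\otimes\dots\otimes D_{Y_{n-1}Y_n}[1]$ over all chains $Y=Y_0<\dots<Y_n=X$. It is again a directed dg algebra. The number of tensor factors is bounded, so the usual bar--cobar theorems apply \cite[Chapter 2]{LV}: the construction preserves quasi-isomorphisms, and $D^{\#\#}\simeq D$ if $D$ is finite dimensional.

Choose projective resolutions $\varepsilon:P_X\to M_X$. The complexes $\Hom_A(P_X,P_Y)$ for $Y<X$, together with the scalar multiples of the identity maps, form a directed dg algebra $\YY(A)$ under composition. Up to equivalence it does not depend on the resolutions. Its cohomology is the \emph{Yoneda algebra} $\bigoplus_{X,Y}\Ext^*_A(M_X,M_Y)$.

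\begin{Lemma}
\label{lem:recognize}
Let $D$ be a finite dimensional directed dg algebra on $L$, with dual coalgebra $C$. Suppose that there are $A$-linear chain maps
\[
\rho:P_X\longrightarrow P_Y\otimes C_{YX}\qquad(Y\le X)
\]
that are coassociative and are the identity for $Y=X$. If $f\mapsto(\varepsilon\otimes f)\rho$ is a bijection $D_{YX}\to\Hom_A(P_X,M_Y)$ for all $Y<X$, then $D\simeq\YY(A)$.
\end{Lemma}

\begin{proof}
By coassociativity, $f\mapsto(1\otimes f)\rho$ is a morphism $D\to\YY(A)$. Its composite with the quasi-isomorphism $\Hom_A(P_X,P_Y)\to\Hom_A(P_X,M_Y)$ is an isomorphism of complexes.
\end{proof}

Applied to the bar resolutions, with $\rho$ given by deconcatenation, the lemma shows that $A^\#\simeq\YY(A)$.

\section{The Yoneda Algebra of the Semigroup Algebra}
\label{sec:yoneda}

For a finite poset $\Pi$, let $\CC(\Pi)$ be the augmented chain complex of its order complex. We place a chain with $n$ elements in homological degree $n$, so the empty chain has degree $0$. Order-preserving maps induce chain maps, where a chain with a repeated element is read as $0$. Let $\Pi*\Pi'$ be the disjoint union in which all of $\Pi$ lies below all of $\Pi'$. Then
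\[
\CC(\Pi*\Pi')=\CC(\Pi)\otimes\CC(\Pi').
\]

For $Y\le X$ put
\[
\Delta(Y,X)=\{w\in S: y<w,\ \supp(w)\le X\}.
\]
This poset is empty iff $Y=X$. For $Z\le Y\le X$, define a map $\pi:\Delta(Z,X)\to\Delta(Z,Y)*\Delta(Y,X)$ by
\begin{equation}
\label{eq:pi}
\pi(w)=\begin{cases}
w \text{ in the first factor},&\text{if }\supp(w)\le Y,\\
yw \text{ in the second factor},&\text{otherwise.}
\end{cases}
\end{equation}
It preserves order, since $\supp$ and left multiplication do.

These maps are coassociative. Indeed, let $W\le Z\le Y\le X$. Because $yz=y$, both composites
\[
\Delta(W,X)\longrightarrow\Delta(W,Z)*\Delta(Z,Y)*\Delta(Y,X)
\]
send $w$ to $w$ if $\supp(w)\le Z$, to $yw$ if $\supp(w)\not\le Y$, and to $zw$ in the remaining case. So the dual complexes
\[
\EE(S)_{YX}=\CC(\Delta(Y,X))^*
\]
form a directed dg algebra $\EE(S)$, with product $\pi^*$. Its cohomology in degree $n$ is $\widetilde H^{n-1}(\Delta(Y,X);k)$.

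\begin{Theorem}
\label{thm:model}
Let $S$ be a finite left regular band with identity. Then $\EE(S)\simeq\YY(kS)$. In particular, there are isomorphisms
\[
\Ext^n_{kS}(M_X,M_Y)\cong\widetilde H^{n-1}(\Delta(Y,X);k)
\]
under which the Yoneda product of two classes is the pullback of their join along $\pi$.
\end{Theorem}

\begin{proof}
\emph{The resolution.} Let $P_X$ be the quotient of $\CC(S_{\le X})$ by the span of the empty chain. An element $s$ acts by left multiplication if $\supp(s)\le X$, and by $0$ otherwise. The poset $S_{\le X}$ has a least element, so the homology of $P_X$ is $M_X$, placed in degree $1$. This shift is the same for all $X$ and does not affect $\YY(A)$.

Consider the module spanned by the chains $w_0<\dots<w_n$. Filter it by $\supp(w_0)$, using a linear extension of $L$. The subquotient belonging to $Y$ has as basis the chains with $\supp(w_0)=Y$. The rule
\[
(w_0<\dots<w_n)\longmapsto w_0\otimes(yw_1<\dots<yw_n)
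\]
identifies this subquotient with $kS_Y\otimes\CC_n(\Delta(Y,X))$. If $\supp(s)\le Y$, then $ys=y$, so $s$ acts on the first factor only. All other elements act by $0$. Each subquotient is therefore projective. Hence $P_X$ is a projective resolution, and
\begin{equation}
\label{eq:dim}
\dim\Hom_A(P_X,M_Y)=\dim\CC(\Delta(Y,X)).
\end{equation}

\emph{The coaction.} Formula \eqref{eq:pi} also defines an order-preserving map $S_{\le X}\to S_{\le Y}*\Delta(Y,X)$. It induces a chain map
\[
\rho:P_X\longrightarrow P_Y\otimes\CC(\Delta(Y,X)).
\]
The computation preceding the theorem shows that these maps are coassociative.

They are also $A$-linear. If $\supp(s)\le Y$, then $sw$ and $w$ fall under the same case of \eqref{eq:pi}, and $ysw=yw$. So $\rho$ commutes with $s$. If $\supp(s)\not\le Y$, then $s$ kills $P_Y$. In this case $s$ either kills $P_X$, or sends every element of a chain outside $S_{\le Y}$. The first tensor factor of the image is then the empty chain, which is $0$ in $P_Y$.

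\emph{The comparison.} For $f\in\EE(S)_{YX}$, the value of $(\varepsilon\otimes f)\rho$ on the chain $y<w_1<\dots<w_n$ is $\pm f(w_1<\dots<w_n)$. So $f\mapsto(\varepsilon\otimes f)\rho$ is injective. It is bijective by \eqref{eq:dim}, and Lemma \ref{lem:recognize} applies.
\end{proof}

\section{Koszul Semigroup Algebras and Their Koszul Duals}
\label{sec:koszul}

An algebra is \emph{Koszul} if it has a grading by nonnegative weights, with $A_0$ semisimple, such that $\Ext^n_A(A_0,A_0)$ is concentrated in weight $n$ for every $n$. Its Yoneda algebra is then quadratic and is the opposite of its quadratic dual, the \emph{Koszul dual}. Opposites and quadratic duals of Koszul algebras are Koszul \cite[\S2]{BGS}.

\begin{Theorem}
\label{thm:koszul}
The algebra $kS$ is Koszul iff $\EE(S)$ is formal. In that case the opposite of the Koszul dual has the following presentation over $k^L$.
\begin{enumerate}
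\item The generators in position $(Y,X)$, for $Y<X$, are the locally constant functions on $\Delta(Y,X)$, modulo the constants.
\item The relations in position $(Z,X)$ are the sums $\sum_i f_i\otimes g_i$, with $f_i$ in position $(Z,Y_i)$ and $g_i$ in position $(Y_i,X)$, for which
\[
(w<w')\longmapsto\sum_{i:\ \supp(w)\le Y_i,\ \supp(w')\not\le Y_i}f_i(w)\,g_i(y_iw')
\]
is a coboundary on $\Delta(Z,X)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:model}, $\EE(S)\simeq A^\#$. The first assertion is now an instance of the principle in \cite{Keller2}. We give the argument because $A$ comes with no grading.

Suppose that $A$ is Koszul. After a conjugation we may assume that every $e_X$ has weight $0$. Then $A^\#$ has a weight grading preserved by the differential, and the weight of a nonzero homogeneous element is at least its degree. The elements whose weight exceeds their degree, together with their coboundaries, span a dg ideal. The quotient is the part of $H^*(A^\#)$ in which weight equals degree. By Koszulity this is all of $H^*(A^\#)$, so the quotient map is a quasi-isomorphism.

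Conversely, suppose that $\EE(S)\simeq H$, where $H=H^*(\EE(S))$. Then $A\simeq A^{\#\#}\simeq H^\#$. The algebra $H$ is nonnegatively graded with $H^0=k^L$. The complex $H^\#$ computes $\Ext_H(k^L,k^L)$, and the part of $\Ext^i$ of weight $j$ lies in degree $i-j$. Since $A$ is concentrated in degree $0$, this part vanishes for $i\ne j$. So $H$ is Koszul. Moreover, $A\cong H^0(H^\#)$ is the tensor algebra on $(H^1)^*$ modulo the image of $(H^2)^*$. Up to passing to the opposite algebra, this is the quadratic dual of $H$. Hence $A$ is Koszul.

In this case $H$ is quadratic. It is generated by $H^1$, with relations the kernel of $H^1\otimes_{k^L}H^1\to H^2$. Writing out $\pi^*$ in degree $2$ gives the presentation.
\end{proof}

If the quiver is graded, the criterion reduces to the vanishing of cohomology groups. This case needs only the additive result of \cite{MSS1}. It is the analogue of the theorem of Polo \cite{Polo} and Woodcock \cite{Woodcock} for incidence algebras.

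\begin{Proposition}
\label{prop:pure}
Suppose that $r:L\to\mathbb Z$ is a function such that $\Delta(Y,X)$ is connected whenever $Y<X$ and $r(X)-r(Y)\ne1$. Then $kS$ is Koszul iff $\widetilde H^{n-1}(\Delta(Y,X);k)=0$ for all $Y<X$ and all $n\ne r(X)-r(Y)$.
\end{Proposition}

\begin{proof}
Every arrow of the quiver lowers $r$ by $1$. If $kS$ is Koszul, then its Yoneda algebra is generated in degree $1$, which gives the vanishing. Conversely, give $A_{YX}$ the weight $r(X)-r(Y)$. This is a nonnegative grading with $A_0=k^L$, and the vanishing says that it is Koszul.
\end{proof}

\section{Example: The Left Regular Band of a Simplicial Complex}
\label{sec:CM}

The face semigroup of the coordinate hyperplanes is $\{0,+,-\}^m$, where $st$ is obtained by filling in the zeros of $s$ from $t$. Let $s^+$ and $s^0$ be the sets of positions at which $s$ equals $+$ and $0$. For a pure simplicial complex $K$ of dimension $d-1\ge0$ on $\{1,\dots,m\}$, put
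\[
S_K=\{(0,\dots,0)\}\cup\{s: s^+\ne\emptyset,\ s^+\cup s^0\in K\}.
\]
The second set is closed under filling in zeros, so $S_K$ is a left regular band with identity.

\begin{Theorem}
Suppose that every link of $K$ of positive dimension is connected, including the link of the empty face. Then $kS_K$ is Koszul iff $K$ is Cohen--Macaulay over $k$.
\end{Theorem}

\begin{proof}
Label the supports other than $\hat0$ by their zero sets. These are the nonmaximal faces $T$ of $K$, ordered by reverse inclusion. Put $r(T)=d-{}^\#T$ and $r(\hat0)=0$.

If $T\subsetneq T'$, then $\Delta(T',T)$ is the poset of nonzero sign vectors on $T'\setminus T$. This is a sphere of dimension $r(T)-r(T')-1$.

An element $s$ of $\Delta(\hat0,T)$ is determined by the sets $\sigma=s^+$ and $\tau=(s^+\cup s^0)\setminus T$, subject only to $\emptyset\ne\sigma\subset\tau\in\lk T$. So $\Delta(\hat0,T)$ is the poset of intervals in the face poset of $\lk T$, ordered by reverse inclusion. The interval poset of a poset is homeomorphic to that poset \cite{Walker}. Hence $\Delta(\hat0,T)$ is homeomorphic to $\lk T$, which has dimension $r(T)-1$.

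By Proposition \ref{prop:pure}, $kS_K$ is Koszul iff the reduced cohomology of every link vanishes below its dimension. This is Reisner's criterion for $K$ to be Cohen--Macaulay \cite{Reisner}.
\end{proof}

For instance, let $K$ triangulate a three-dimensional lens space whose fundamental group has order $q$. Then $kS_K$ is Koszul iff $q\ne0$ in $k$.

\section{Example: The Free Partially Commutative Left Regular Band}
\label{sec:graph}

Let $\Gamma$ be a finite simple graph with vertex set $V$. The \emph{free partially commutative left regular band} $F(\Gamma)$ was introduced in \cite{MSS1}. Its elements are the words in $V$ without repeated letters, up to exchanging consecutive letters that are adjacent in $\Gamma$. To multiply, concatenate and keep only the first occurrence of each letter. The support of a word is its set of letters, so $L$ is the lattice of subsets of $V$.

For $J\subset V$, let $K_J$ be the simplicial complex of cliques contained in $J$. Let $\CC(K_J)$ be its augmented chain complex, graded by number of vertices, and let $\RR_J$ be the dual complex. For disjoint $J$ and $J'$, the inclusion of $K_{J\cup J'}$ in the join of $K_J$ and $K_{J'}$ gives a product $\RR_J\otimes\RR_{J'}\to\RR_{J\cup J'}$.

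Concretely, take graded commuting symbols $u_v$ of degree $0$ and $du_v$ of degree $1$. Then $\RR_J$ has the basis
\begin{equation}
\label{eq:monomials}
\prod_{v\in J\setminus\gamma}u_v\prod_{v\in\gamma}du_v\qquad(\gamma\in K_J).
\end{equation}
The differential and the product are the evident ones, with $du_v\,du_{v'}=0$ when $v$ and $v'$ are not adjacent.

\begin{Theorem}
\label{thm:graph}
The directed dg algebra with components $\RR_{X\setminus Y}$, for $Y\subset X\subset V$, is equivalent to $\YY(kF(\Gamma))$.
\end{Theorem}

\begin{proof}
\emph{The resolution.} Let $S=F(\Gamma)$. For a clique $\gamma$, the element $p_\gamma=\prod_{v\in\gamma}(1-v)$ is idempotent. Put
\[
P_X=\bigoplus_{\gamma\in K_X}kS_{\le X}\,p_\gamma\otimes\gamma\ \subset\ kS_{\le X}\otimes\CC(K_X).
\]
This is a subcomplex, and its terms are projective. If $w$ contains a letter of $\gamma$, then $wp_\gamma=0$. Otherwise $wp_\gamma$ is $w$ plus terms of larger support. So the elements $wp_\gamma\otimes\gamma$ with $\supp(w)\cap\gamma=\emptyset$ form a basis of $P_X$, and
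\[
\partial(wp_\gamma\otimes\gamma)=\sum_{v\in\gamma}\pm\bigl(wp_{\gamma\setminus v}-wv\,p_{\gamma\setminus v}\bigr)\otimes(\gamma\setminus v).
\]

Exactness follows by the cancellation argument of Cartier and Foata \cite{CF}. Filter by the size of $\supp(w)\cup\gamma$. In the associated graded complex only the terms containing $wv$ remain, and these preserve the element $s=w\prod_{v\in\gamma}v$. For fixed $s$, the clique $\gamma$ runs over all subsets of the set of letters that can be moved to the end of $s$, and it determines $w$. So the summand belonging to $s$ is the augmented chain complex of a simplex. It is acyclic unless $s=1$. Therefore $P_X$ has one-dimensional homology, lying in degree $0$, on which each letter of $X$ acts by $1$. That is, $P_X$ resolves $M_X$.

\emph{The coaction.} Tensor the surjection $kS_{\le X}\to kS_{\le Y}$ with the map $\CC(K_X)\to\CC(K_Y)\otimes\CC(K_{X\setminus Y})$. The surjection sends $p_\gamma$ to $p_{\gamma\cap Y}$. So we obtain coassociative $A$-linear chain maps $\rho:P_X\to P_Y\otimes\CC(K_{X\setminus Y})$.

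\emph{The comparison.} The space $\Hom_A(kS_{\le X}p_\gamma,M_Y)=p_\gamma M_Y$ is one-dimensional if $\gamma\subset X\setminus Y$, and is zero otherwise. In the first case it is spanned by $(\varepsilon\otimes f)\rho$, where $f$ is the basis element dual to $\gamma$. So Lemma \ref{lem:recognize} applies.
\end{proof}

\section{The Yoneda Algebras That Occur}
\label{sec:universal}

Let $X_0,\dots,X_n$ be distinct elements of $L$, numbered so that $X_i<X_j$ implies $i<j$, and let $a_0,\dots,a_n$ be integers. The complexes
\[
\Hom_A(P_{X_j}[a_j],P_{X_i}[a_i])\qquad(i<j)
\]
form a directed dg algebra on the chain $0<\dots<n$. The corresponding complexes for $i>j$ are acyclic, and those for $i=j$ have cohomology $k$. So this directed dg algebra is the \emph{derived endomorphism algebra} of the shifted simple modules $M_{X_i}[a_i]$. It determines all Yoneda products and Massey products among them.

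\begin{Theorem}
\label{thm:universal}
Let $k$ have characteristic zero, and let $D$ be a finite dimensional directed dg algebra over $k$ on $0<\dots<n$. The following are equivalent.
\begin{enumerate}
\item $D\simeq k\otimes_\QQ D'$ for a finite dimensional directed dg algebra $D'$ over $\QQ$.
\item $D$ is equivalent to the derived endomorphism algebra of shifts of distinct simple modules of a left regular band algebra.
\item For every sufficiently large integer $N$, there are a graph $\Gamma$ and sets of vertices $X_0\subsetneq\dots\subsetneq X_n$ such that $D$ is equivalent to the derived endomorphism algebra of the shifted $kF(\Gamma)$-modules $M_{X_i}[-Ni]$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (3) implies (2). By Theorem \ref{thm:model}, (2) implies (1), since $\EE(S)$ is finite dimensional and defined over $\QQ$. The implication from (1) to (3) is the long one, and is proved in \S\ref{sec:appendix}.
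\end{proof}

\begin{Corollary}
\label{cor:derived}
Let $\Lambda$ be the quotient of the rational path algebra of a finite acyclic quiver by an admissible ideal. There are a graph $\Gamma$ and a direct sum $M$ of distinct simple $\QQ F(\Gamma)$-modules with the following properties.
\begin{enumerate}
\item $\Ext^*(M,M)\cong\Lambda$ as ungraded algebras.
\item The thick subcategory of $D^b(\QQ F(\Gamma))$ generated by $M$ is equivalent to the bounded derived category of finite dimensional right $\Lambda$-modules.
\end{enumerate}
\end{Corollary}

\begin{proof}
Number the vertices so that $\Lambda$ is directed, and apply Theorem \ref{thm:universal} to $D=\Lambda$ with $N$ even. This gives (1). The thick subcategory generated by an object is equivalent to the category of perfect modules over its derived endomorphism algebra \cite{Keller1}. Since $\Lambda$ has finite global dimension, (2) follows.
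\end{proof}

\section{The Relations That Occur}
\label{sec:relations}

In this section $k$ is arbitrary. We show that nothing like Corollary \ref{cor:derived}(1) holds for $kS$ itself.

Let $a\in A_{YX}$. Under the isomorphism $Ae_X\cong kS_X$ it corresponds to an element $\tilde a\in e_Y\cdot kS_X$. Since $ye_Y=e_Y$, we can write $\tilde a=\sum_{c\in yS_X}a(c)\,c$. For $s\in S$ define
\[
\varphi_s(a)=\sum_{c\in yS_X,\ c\le ys}a(c).
\]

\begin{Lemma}
\label{lem:points}
Let $Z\le Y\le X$, $b\in A_{ZY}$ and $a\in A_{YX}$. Then $\varphi_s(e_X)=1$ and $\varphi_s(ba)=\varphi_s(b)\varphi_s(a)$ for every $s\in S$. If $\varphi_s(a)=0$ for every $s\in S$, then $a=0$.
\end{Lemma}

\begin{proof}
We have $\tilde e_X=x$ and $x\le xs$, so $\varphi_s(e_X)=1$. Since $b=\tilde be_Y$, the element of $kS_X$ corresponding to $ba$ is
\[
\tilde b\cdot\tilde a=\sum_{c'\in zS_Y}\ \sum_{c\in yS_X}b(c')\,a(c)\,c'c.
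\]
So it suffices to prove that
\[
c'c\le zs\quad\text{iff}\quad c'\le zs\ \text{ and }\ c\le ys.
\]
If $c'c\le zs$, then $c'\le c'c\le zs$, and multiplying by $y$ gives $c=yc'c\le yzs=ys$. Conversely, if $c'\le zs$ and $c\le ys$, then
\[
c'c\le c'ys=c's=c'zs=zs.
\]
Finally, comparable elements of the same support are equal. Hence $\varphi_c(a)=a(c)$ for $c\in yS_X$, which gives the last assertion.
\end{proof}

In other words, the maps $\varphi_s$ embed $kS$ in a product of copies of the incidence algebra of $L$.

Let $Q$ be a finite acyclic quiver with arrow set $Q_1$, with paths composed from right to left. A path is evaluated at a point $\omega\in k^{Q_1}$ by multiplying the coordinates of its arrows. For a nonempty set $\Xi\subset k^{Q_1}$, let $I(\Xi)$ be the span of the linear combinations of parallel paths that vanish on $\Xi$. It is an ideal of $kQ$. A \emph{realization} of $Q$ in $kS$ is a homomorphism $p:kQ\to kS$, not necessarily unital, that sends the vertices to distinct idempotents $e_X$. A quiver presentation of $kS$ is an example.

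\begin{Theorem}
\label{thm:relations}
The kernel of a realization $p:kQ\to kS$ is $I(\Xi)$, where $\Xi$ consists of the points $(\varphi_s(p(\alpha)))_{\alpha\in Q_1}$ for $s\in S$. Conversely, every ideal $I(\Xi)$ is the kernel of a realization of $Q$ in the algebra of some left regular band.
\end{Theorem}

\begin{proof}
The first statement is Lemma \ref{lem:points}, where we put $\varphi_s=0$ on the zero spaces $A_{YX}$ with $Y\not\le X$.

For the converse we adapt the construction in \cite{MSS1} of a left regular band whose algebra is a path algebra. Since $kQ$ is finite dimensional, we may assume that $\Xi$ is finite. Number the vertices $0,\dots,n$ so that arrows decrease the number. Let $\Lambda$ be the algebra whose basis consists of orthogonal idempotents $\epsilon_0,\dots,\epsilon_n$ and elements $t^\omega_{ij}\in\epsilon_i\Lambda\epsilon_j$, for $i<j$ and $\omega\in\Xi$, with
\[
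t^\omega_{ih}t^{\omega'}_{hj}=\delta_{\omega\omega'}\,t^\omega_{ij}.
\]
Send the vertex $i$ to $\epsilon_i$ and an arrow $\alpha:j\to i$ to $\sum_\omega\omega_\alpha t^\omega_{ij}$. The resulting homomorphism $kQ\to\Lambda$ has kernel $I(\Xi)$.

For $i\le j$, put
\[
\ell(i,j,\omega)=\epsilon_j+\dots+\epsilon_n+\sum_{i\le h<j}t^\omega_{hj}.
\]
The set $S$ of these elements is a basis of $\Lambda$ containing $1$, and
\[
\ell(i,j,\omega)\,\ell(i',j',\omega')=\begin{cases}
\ell(i,j,\omega),&\text{if }j'\le j,\\
\ell(i,j',\omega),&\text{if }i'\le j<j'\text{ and }\omega=\omega',\\
\ell(\max(i',j),j',\omega'),&\text{otherwise.}
\end{cases}
\]
So $S$ is a monoid. The middle index of a product is the maximum of the middle indices, so the first case gives $s^2=s$ and $sts=st$. Thus $\Lambda$ is the algebra of a left regular band. An inner automorphism carries the $\epsilon_i$ to the $e_X$.
\end{proof}

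\begin{Example}
Let $Q$ have arrows $a_1,a_2:2\to1$ and $b_1,b_2:1\to0$. Let $I$ be spanned by $b_1a_1$, $b_2a_2$ and $b_1a_2+b_2a_1$. At a point where these vanish,
\[
(b_1a_2)^2=-(b_1a_1)(b_2a_2)=0.
\]
But $b_1a_2\notin I$, so $I$ is not a vanishing ideal. Therefore $kQ/I$ is not isomorphic to $e(kS)e$ for any left regular band $S$ and any idempotent $e$, although it is defined over the integers. In characteristic zero it does occur in this way inside the Yoneda algebra of some $kS$, by Corollary \ref{cor:derived}.
\end{Example}

\section{Future Directions}
\label{sec:future}

Our proof of Theorem \ref{thm:universal} uses rational homotopy theory, and we have no analogue in characteristic $p$. \emph{Determine the derived endomorphism algebras of simple modules of left regular bands in positive characteristic.}

The algebras produced by Corollary \ref{cor:derived} need not be Koszul. \emph{Decide whether the corollary remains true if $F(\Gamma)$ is replaced by a left regular band with a Koszul algebra.}

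Theorem \ref{thm:relations} characterizes certain subalgebras of left regular band algebras. \emph{Characterize the algebras $e(kS)e$.}

The Koszul problem was also posed for arbitrary bands in \cite{Saliola}, and we have not addressed that case. \emph{Extend the cochain algebra $\EE(S)$ to all bands.}

\section{Appendix: Proof of Theorem \ref{thm:universal}}
\label{sec:appendix}

We prove that (1) implies (3). The algebra in Theorem \ref{thm:graph} is compatible with extension of scalars, so we may assume that $k=\QQ$. Write $[n]=\{1,\dots,n\}$ and $(i,j]=\{i+1,\dots,j\}$.

Let $\Theta^m$ be the directed algebra whose component $\Theta^m_{ij}$ is a copy of $\QQ$ in degree $m(j-i)$, with the obvious product. Replacing each $M_{X_i}$ by $M_{X_i}[-Ni]$ tensors the derived endomorphism algebra componentwise with $\Theta^{-N}$. For large $N$, the off-diagonal components of $D\otimes\Theta^{N-1}$ lie in degrees at least $2$. By Theorem \ref{thm:graph}, it is therefore enough to prove the following, and to take $X_i=V_1\cup\dots\cup V_i$.

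\begin{Proposition}
\label{prop:main}
Let $D$ be a finite dimensional directed dg algebra over $\QQ$ on $0<\dots<n$, with $D_{ij}$ in degrees at least $2$ for $i<j$. There is a graph whose vertex set is a disjoint union of nonempty sets $V_1,\dots,V_n$ such that
\[
\bigl(\RR_{V_{i+1}\cup\dots\cup V_j}\bigr)_{i\le j}\simeq D\otimes\Theta^1.
\]
\end{Proposition}

We write $\Omega$ for Sullivan's commutative dg algebra of rational polynomial forms. The following standard facts are used \cite[\S\S10, 12, 17]{FHT}.
\begin{itemize}
\item For a simplicial complex, the polynomial forms on its simplices are naturally quasi-isomorphic to the forms on the underlying space. Forms extend from subcomplexes, and integration identifies their cohomology with rational cohomology.
\item A commutative dg algebra with $H^0=\QQ$, $H^1=0$ and cohomology of finite type has a minimal Sullivan model $\MM$ of finite type.
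\item The spatial realization $|\MM|$ of such a model is simply connected and contravariantly functorial. There is a natural zigzag of quasi-isomorphisms between $\MM$ and $\Omega(|\MM|)$.
\end{itemize}

We also need a standard approximation lemma.

\begin{Lemma}
\label{lem:finite}
Let $U$ be a simply connected CW complex with $\dim H_*(U;\QQ)<\infty$. Any map from a finite simplicial complex $\Sigma$ to $U$ extends to a rational homology equivalence $\Sigma^+\to U$, where $\Sigma^+$ is a finite simplicial complex containing $\Sigma$ as a subcomplex.
\end{Lemma}

\begin{proof}
Attach finitely many cells of dimension at most $2$ to make $\Sigma$ nonempty and simply connected. The map extends over them because $U$ is simply connected. Regard it as an inclusion by using the mapping cylinder. Then $H_*(U,\Sigma;\QQ)$ is finite dimensional.

Let $m\ge2$ be the lowest degree in which this homology is nonzero. By the rational relative Hurewicz theorem, $H_m(U,\Sigma;\QQ)$ has a basis coming from $\pi_m(U,\Sigma)$. Attach the corresponding $m$-cells. By the exact sequence of a triple, this kills $H_m(U,\Sigma;\QQ)$ and leaves the other relative groups unchanged. So the process terminates. Each attachment can be carried out with the simplicial mapping cone of a simplicial approximation, which contains the previous complex as a subcomplex.
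\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We encode $D$ in a commutative dg algebra, realize that algebra by a configuration of finite complexes, and read off a graph from the configuration.

\medskip
\emph{Step 1: a commutative algebra.} Let $T\subset[n]$, and let $(i_1,j_1],\dots,(i_r,j_r]$ be its maximal runs of consecutive integers, in increasing order. Put
\[
B^T=D_{i_1j_1}\otimes\dots\otimes D_{i_rj_r},\qquad B^\emptyset=\QQ,\qquad B=\bigoplus_{T\subset[n]}B^T.
\]
Define the product of $B^T$ and $B^{T'}$ to be zero if $T$ meets $T'$. Otherwise, sort the tensor factors into increasing order, with Koszul signs, and multiply in $D$ the factors that belong to the same run of $T\cup T'$.

Since $D$ is associative, every iterated product is computed by this same rule. So $B$ is associative and graded commutative, and its differential is a derivation. For $T\subset[n]$, let $B_T$ be the subalgebra $\bigoplus_{T'\subset T}B^{T'}$.

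\medskip
\emph{Step 2: recovering $D$.} By a \emph{cube} we mean a functor $T\mapsto C_T$ from the subsets of $[n]$, ordered by inclusion, to commutative dg algebras. Let $\theta_1,\dots,\theta_n$ be exterior variables of degree $1$, and let $\theta_T$ be the increasing product of those indexed by $T$. For $i<j$ put
\[
\Tot(C)_{ij}=\bigoplus_{T\subset(i,j]}C_T\,\theta_T,\qquad
\delta\xi=d\xi+\sum_{c\in(i,j]}\theta_c\,\xi,
\]
and put $\Tot(C)_{ii}=\QQ$. Multiply $C_T\theta_T$ and $C_{T'}\theta_{T'}$ by first mapping both coefficients to $C_{T\cup T'}$. The products $\theta_c\xi$ are understood in the same way.

Since $(i,j]$ is the disjoint union of $(i,h]$ and $(h,j]$, graded commutativity gives the Leibniz rule for $\delta$. So $\Tot(C)$ is a directed dg algebra. Filtering by ${}^\#T$ shows that $\Tot$ carries objectwise quasi-isomorphisms of cubes to quasi-isomorphisms.

Apply this to the cube $T\mapsto B_T$, and let $I=(i,j]$. The complex $\Tot(B)_{ij}$ is the direct sum over $T'\subset I$ of the complexes
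\[
B^{T'}\otimes\operatorname{span}\{\theta_T:T'\subset T\subset I\}.
\]
The second factor is acyclic unless $T'=I$. The remaining summands $B^I\theta_I=D_{ij}\theta_I$ form a subalgebra isomorphic to $D\otimes\Theta^1$. Hence
\begin{equation}
\label{eq:step2}
D\otimes\Theta^1\simeq\Tot(B).
\end{equation}

\medskip
\emph{Step 3: a cube of spaces.} Grade $B$ by $\mathbb N^n$, giving $B^T$ the characteristic vector of $T$ as multidegree. The algebra $B$ is finite dimensional and its augmentation ideal lies in degrees at least $2$. In the usual construction of a minimal model $\MM\to B$, all generators can be chosen homogeneous, of nonzero multidegree.

Let $\MM_T$ be the part of $\MM$ whose multidegrees are supported in $T$. It is freely generated by the generators that it contains, and $\MM_T\to B_T$ is a quasi-isomorphism. So it is a minimal model of $B_T$.

Put $U_T=|\MM_T|$. These spaces are simply connected with finite dimensional total rational homology, and $U_\emptyset$ is a point. There are compatible maps $U_T\to U_{T'}$ for $T'\subset T$. The cubes $T\mapsto B_T$ and $T\mapsto\Omega(U_T)$ are joined by a zigzag of objectwise quasi-isomorphisms.

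\medskip
\emph{Step 4: finite complexes.} We build a finite simplicial complex $\Sigma$, each simplex of which is labelled by a subset of $[n]$. The simplices whose labels contain $T$ will form a subcomplex $\Sigma_T$. We also build rational homology equivalences $g_T:\Sigma_T\to U_T$ that commute with the inclusions $\Sigma_T\subset\Sigma_{T'}$ and the maps $U_T\to U_{T'}$.

Proceed by decreasing size of $T$. The simplices already constructed whose labels strictly contain $T$ form a subcomplex. On a simplex with label $T''$, compose $g_{T''}$ with $U_{T''}\to U_T$. By induction these maps agree on faces, so they define a map from the subcomplex to $U_T$. If $T\ne\emptyset$, extend it by Lemma \ref{lem:finite}. If $T=\emptyset$, attach a cone instead. In both cases label the new simplices by $T$.

The complex $\Sigma=\Sigma_\emptyset$ is contractible. Write $\Sigma_c$ for $\Sigma_{\{c\}}$. Then $\Sigma_T=\bigcap_{c\in T}\Sigma_c$ for nonempty $T$. For $I\subset[n]$ put $\Sigma^I=\bigcup_{c\in I}\Sigma_c$.

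From now on, forms on $\Sigma$ and its subcomplexes are polynomial on the simplices of the second barycentric subdivision $\Sigma''$. Let $\Omega(\Sigma,\Sigma^I)$ be the complex of forms that vanish on $\Sigma^I$. The complexes
\[
G_{ij}=\Omega(\Sigma,\Sigma^{(i,j]})\qquad(i<j),
\]
with $G_{ii}=\QQ$, form a directed dg algebra $G$ under the product of forms. Because forms extend from subcomplexes, the Mayer--Vietoris sequence
\[
0\to\Omega(\Sigma,\Sigma^I)\to\Omega(\Sigma)\to\bigoplus_{c\in I}\Omega(\Sigma_c)\to\bigoplus_{\{c,c'\}\subset I}\Omega(\Sigma_{\{c,c'\}})\to\cdots
\]
is exact. So inclusion in the summand $T=\emptyset$ is a multiplicative quasi-isomorphism from $G$ to the total algebra of the cube $T\mapsto\Omega(\Sigma_T)$. Together with the maps $g_T$, Step 3 and \eqref{eq:step2}, this gives
\begin{equation}
\label{eq:step4}
G\simeq D\otimes\Theta^1.
\end{equation}

\medskip
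\emph{Step 5: the graph.} Let $V_c$ be the set of pairs $(\sigma,c)$, where $\sigma$ is a nonempty simplex of $\Sigma_c$. Join two distinct vertices $(\sigma,c)$ and $(\tau,c')$ if $\sigma\subset\tau$ or $\tau\subset\sigma$, allowing $\sigma=\tau$. This defines $\Gamma$. A set of vertices is a clique iff its simplices form a chain.

The vertices of $\Sigma''$ are the nonempty chains $\kappa$ of simplices of $\Sigma$, and its simplices are the sequences $\kappa_0\subsetneq\dots\subsetneq\kappa_q$. For $v=(\sigma,c)$, let $t_v:\Sigma\to[0,1]$ be the function that is affine on each simplex of $\Sigma''$ and satisfies
\[
t_v(\kappa)=\begin{cases}0,&\text{if }\sigma\in\kappa,\\1,&\text{otherwise.}\end{cases}
\]
On the simplex $\kappa_0\subsetneq\dots\subsetneq\kappa_q$, the function $t_v$ is identically $0$ if $\sigma\in\kappa_0$, and identically $1$ if $\sigma\notin\kappa_q$. This has two consequences. First, $dt_v\,dt_{v'}=0$ if $v$ and $v'$ are not adjacent. Second, on each simplex of $\Sigma''$ lying in $\Sigma_c$, some $t_v$ with $v\in V_c$ vanishes identically.

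Let $I=(i,j]$ be nonempty and put $J=\bigcup_{c\in I}V_c$. By these two observations, substituting $t_v$ for $u_v$ in \eqref{eq:monomials} defines a chain map
\[
\psi:\RR_J\longrightarrow\Omega(\Sigma,\Sigma^I)=G_{ij}.
\]
These maps preserve products. By \eqref{eq:step4}, it remains to show that each $\psi$ is a quasi-isomorphism.

\medskip
\emph{Step 6: $\psi$ is a quasi-isomorphism.} Let $N_v$ be the zero set of $t_v$, and let $N=\bigcup_{v\in J}N_v$. Then $N$ is the order complex of the poset of those chains $\kappa$ that contain a simplex of $\Sigma^I$. Deleting from $\kappa$ the simplices outside $\Sigma^I$ is an order-preserving retraction that decreases each element. So $N$ deformation retracts onto $\Sigma^I$. The map $\psi$ takes values in $\Omega(\Sigma,N)$, and it suffices to show that it is a quasi-isomorphism to this complex.

For $\gamma\in K_J$, let $\square_\gamma=[0,1]^\gamma\times\{1\}^{J\setminus\gamma}$. Let $W\subset[0,1]^J$ be the union of these cubes. Let $W_v$ be the part of $W$ on which the coordinate $v$ vanishes, and put $W'=\bigcup_{v\in J}W_v$. By Step 5, the functions $t_v$ define a piecewise affine map
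\[
t:(\Sigma,N)\longrightarrow(W,W'),\qquad t(N_v)\subset W_v.
\]

This map is an isomorphism on relative cohomology. Indeed, $\Sigma$ is a cone and $W$ is star-shaped. For nonempty $\gamma\subset J$, the intersections $\bigcap_{v\in\gamma}N_v$ and $\bigcap_{v\in\gamma}W_v$ are both empty if $\gamma$ is not a clique. If $\gamma$ is a clique, the first is the order complex of a poset with a least element, and the second is star-shaped. By Mayer--Vietoris, $N\to W'$ is a homology equivalence, and the claim follows.

Finally, the cubical cells of $W$ not contained in $W'$ are exactly the $\square_\gamma$. Read the monomials \eqref{eq:monomials} as differential forms on $W$, with the $u_v$ as coordinates. They vanish on $W'$. The monomial indexed by $\gamma$ has integral $\pm1$ over $\square_\gamma$, and integral $0$ over every other $\square_{\gamma'}$ of the same dimension. So integration is an isomorphism from $\RR_J$ to the cellular cochain complex of $(W,W')$.

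The map $\psi$ is pullback along $t$, and integration commutes with pullback. Therefore $\psi$ induces the composite of the isomorphisms
\[
H^*(\RR_J)\cong H^*(W,W';\QQ)\cong H^*(\Sigma,N;\QQ).\qedhere
\]
\end{proof}

\end{document}
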